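\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\First}{A_{\rm I}}
\newcommand{\Second}{A_{\rm II}}
\newcommand{\Cauchy}{\boldsymbol{\gamma}_C}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\mythmname}[1]{\textbf{\emph{(#1.)}}}

\title{A Short Proof of the Inversion Formulae for the Boundary Integral Operators of the Helmholtz Transmission Problem}
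\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiptmair, Moiola, and Spence explained spurious quasi-resonances by writing the inverses of the standard first- and second-kind boundary integral operators for the Helmholtz transmission problem in terms of two solution operators. We prove their formulae by rearranging one linear relation between four sets of Cauchy data. The argument gives invertibility at the same time, on any Lipschitz boundary, and uses only the jump relations and the well-posedness needed to define the solution operators. We also give short proofs of their other main results, and show that the inverse of the second-kind operator blows up through quasi-resonances, which they left open.
\end{abstract}

\section{Introduction and statement of the main results}

This paper gives a short proof of the main theorem of Hiptmair, Moiola, and Spence \cite[Theorem 1.10]{HMS}, which inverts two boundary integral operators (BIOs) explicitly. The transmission problems and the BIOs are defined in \S\S\ref{sec:problem}--\ref{sec:BIO}, earlier work is described in \S\ref{sec:earlier}, and the results are stated in \S\ref{sec:main}. The proof of the main theorem is the half page in \S\ref{sec:proof}; \S\S\ref{sec:blowup}--\ref{sec:aug} concern its consequences.

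\subsection{Four transmission problems and their solution operators}\label{sec:problem}

Let $\Omega^-\subset\IR^d$, $d=2,3$, be a bounded Lipschitz open set with boundary $\Gamma$, and let $\Omega^+:=\IR^d\setminus\overline{\Omega^-}$. We write $\Cauchy^\pm=(\gamma_D^\pm,\gamma_N^\pm)$ for the Dirichlet and Neumann traces from $\Omega^\pm$, with the normal always pointing into $\Omega^+$, and we drop the sign when the two sides agree. Throughout,
\[
\cH \quad\text{is \emph{either}}\quad H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma)\quad\text{\emph{or}}\quad H^1(\Gamma)\times L^2(\Gamma).
\]

Fix a frequency $k>0$ and refractive indices $n_i,n_o>0$. For $a\in\{i,o\}$, let $\Hs_a^\pm$ be the space of solutions of $(\Delta+k^2n_a)v=0$ in $\Omega^\pm$ that are $H^1$ on bounded open subsets of $\Omega^\pm$. Elements of $\Hs_a^+$ are also required to be \emph{radiating}, i.e., $\partial_rv-\ri k\sqrt{n_a}\,v=o(r^{(1-d)/2})$ uniformly as $r=|x|\to\infty$.

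\begin{defin}\mythmname{Problem $(a,b)$}\label{def:problem}
Let $a,b\in\{i,o\}$. Given $\bff\in\cH$, find $u^-\in\Hs_a^-$ and $u^+\in\Hs_b^+$ with
\[
\Cauchy^-u^--\Cauchy^+u^+=\bff.
\]
The solution operator of this problem is $S_{ab}\bff:=\Cauchy^-u^-$.
\end{defin}

Problem $(i,o)$ is the ``physical'' problem of \cite{HMS}, and Problem $(o,i)$ is the ``unphysical'' one. We also make use of the two problems with $a=b$. The definition of $S_{ab}$ rests on the following classical fact (see, e.g., \cite{MoSp}); for completeness, a proof is in \S\ref{sec:recap}.

\begin{lemma}\label{lem:wp}
Each Problem $(a,b)$ has exactly one solution, and $S_{ab}$ is a bounded operator on $\cH$.
\end{lemma}

\subsection{The first- and second-kind BIOs}\label{sec:BIO}

For $\operatorname{Re}\kappa>0$, let
\[
\Phi_\kappa(x):=\frac{\ri}{4}H_0^{(1)}(\kappa|x|)\quad(d=2),\qquad
\Phi_\kappa(x):=\frac{\ee^{\ri\kappa|x|}}{4\pi|x|}\quad(d=3),
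\]
so that $(\Delta+\kappa^2)\Phi_\kappa=-\delta$. Let $V_a,K_a,K_a',W_a$ be the single-layer, double-layer, adjoint double-layer, and hypersingular operators on $\Gamma$ with wavenumber $k\sqrt{n_a}$. As in \cite{HMS}, $W_a$ is \emph{minus} the Neumann trace of the double-layer potential, and
\begin{equation}\label{eq:P}
P_a^\pm:=\frac12I\pm\begin{bmatrix}K_a&-V_a\\-W_a&-K_a'\end{bmatrix},
\qquad\text{so that}\qquad P_a^-+P_a^+=I.
\end{equation}
These are the Calder\'on projectors, although we do not assume that they are projectors. The first-kind (PMCHWT) and second-kind (M\"uller) BIOs are
\begin{equation}\label{eq:A}
\First:=P_o^--P_i^+,\qquad \Second:=P_o^-+P_i^+ .
\end{equation}

\subsection{Earlier work}\label{sec:earlier}

The proof in \cite{HMS} of Theorem \ref{thm:main} below, which is the only one we know of, has three stages.
\begin{enumerate}
\item Green's representation formula shows that the $P_a^\pm$ are projectors and identifies their ranges. The solution operators are then characterised through them \cite[Lemmas 2.2--2.5 and 3.1]{HMS}.
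\item For each BIO, a three-step calculation, following an idea of \cite{BSW}, determines what a solution of the integral equation must be.
\item Solutions are shown to exist, by a coercivity result for $\First$ and by compactness of $\Second-I$ \cite[Lemma 1.7]{HMS}.
\end{enumerate}

The algebra behind the formulae is known in operator theory. The difference of two projectors is invertible when their ranges are complementary and their kernels are complementary, and there are then formulae for the inverses of the difference and of the sum; see Buckholtz \cite{Bu}, Koliha, Rako\v cevi\'c, and Stra\v skraba \cite{KRS}, and Prokhorova \cite[Appendix A.1]{Pr}. In particular, the passage from the difference to the sum by a reflection, which we use, is in \cite{Pr}. These results could replace Stages 2 and 3, once Stage 1 has supplied their hypotheses.

Our proof needs none of the three stages and does not invoke these results. Since $P_a^-=S_{aa}$, the four operators $P_i^-,P_o^-,S_{io},S_{oi}$ are all of one kind, and the theorem reduces to moving two terms across an equals sign. Both ingredients have precedents. Layer potentials can be defined as the solutions of transmission problems with equal coefficients (see, e.g., \cite{CHRT}), and exchanging interior and exterior fields is the classical way to prove that BIOs for transmission problems are injective \cite{KR,CoSt}.

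\subsection{Statement of the main results}\label{sec:main}

\subsubsection{The inverses of the BIOs}

\begin{theorem}\mythmname{Inversion formulae}\label{thm:main}
For either choice of $\cH$, the operators $\First$ and $\Second$ are boundedly invertible on $\cH$, with
\begin{equation}\label{eq:main}
\First^{-1}=S_{io}+S_{oi}-I,\qquad
\Second^{-1}=I-S_{io}-S_{oi}+2S_{io}S_{oi}.
\end{equation}
\end{theorem}

This contains \cite[Lemma 1.7 and Theorem 1.10]{HMS}. It also covers $\First$ on $H^1(\Gamma)\times L^2(\Gamma)$, where \cite{HMS} does not establish invertibility (for $d=2$, see \cite[Theorem 4.5]{DLT}).

The next result recovers each solution operator from either inverse. It contains \cite[Theorem 1.12]{HMS}. From now on $A_*$ stands for either $\First$ or $\Second$.

\begin{theorem}\mythmname{The solution operators in terms of the BIOs}\label{thm:recover}
On $\cH$,
\begin{equation}\label{eq:recover}
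A_*^{-1}P_o^-=S_{io}=S_{io}P_o^-\qquad\text{and}\qquad P_o^-A_*^{-1}=S_{oi}.
\end{equation}
Moreover, $A_*$ maps the range of $P_i^-$ bijectively onto the range of $P_o^-$, with inverse $S_{io}$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:recover} are proved in \S\ref{sec:proof}.

\subsubsection{Blow up through quasi-resonances}

We write $\cH_k$ for $\cH$ with the $k$-weighted norm of \cite{HMS}, which is recalled in \S\ref{sec:norms}.

\begin{theorem}\mythmname{Superalgebraic blow up of both inverses}\label{thm:blowup}
Let $\Omega^-$ be $C^\infty$ and convex with strictly positive curvature, and let $n_i\ne n_o$. There is a sequence $0<k_1<k_2<\cdots$, tending to infinity, with the following property. For each $N>0$ there is $C_N>0$ such that, at $k=k_j$ and for every $j$,
\[
\N{\First^{-1}}_{\cH_k\to\cH_k}\ge C_Nk^N\qquad\text{and}\qquad \N{\Second^{-1}}_{\cH_k\to\cH_k}\ge C_Nk^N .
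\]
\end{theorem}

For $\First$ on $H^{1/2}(\Gamma)\times H^{-1/2}(\Gamma)$ this is \cite[Theorem 1.11]{HMS}. The case of $\Second$ is left open there, because of possible cancellation in \eqref{eq:main}; Theorem \ref{thm:recover} excludes such cancellation. The proof is in \S\ref{sec:blowup}. Like that in \cite{HMS}, it relies on the work of Popov and Vodev \cite{PV}, which we quote and do not reprove. It needs neither the resolvent estimates of \cite{MoSp} nor the renormalisation of quasimodes used in \cite[\S4]{HMS}. No other result in this paper depends on \cite{PV}.

\subsubsection{Augmented BIOs}

The remedy for spurious quasi-resonances proposed in \cite{HMS} is to replace $A_*$ by $\widetilde A_*:\cH\to\cH\times\cH$, where $\widetilde A_*\bphi:=(A_*\bphi,P_i^+\bphi)$. We give $\cH\times\cH$ the product Hilbert norm.

\begin{theorem}\mythmname{Lower bounds on the augmented BIOs}\label{thm:aug}
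Fix any admissible Hilbert norm on $\cH$, weighted or not, and let $s:=\max\{\N{S_{io}},1\}$. For all $\bphi\in\cH$,
\[
\N{\bphi}\le\sqrt2\,s\,\|\widetilde A_{\rm I}\bphi\|\qquad\text{and}\qquad
\N{\bphi}\le\sqrt{10}\,s\,\|\widetilde A_{\rm II}\bphi\|.
\]
\end{theorem}

These are the inf-sup bounds of \cite[Theorem 1.15]{HMS}, with $\sqrt{10}$ in place of the larger constant $(6+4\sqrt2)^{1/2}$. The proof is in \S\ref{sec:aug}.

\section{Recap of results about potentials and well-posedness}\label{sec:recap}

For $\bphi=(\phi_1,\phi_2)\in\cH$ and $x\notin\Gamma$, let
\begin{equation}\label{eq:U}
U_a\bphi(x):=\int_\Gamma\Big(\Phi_{k\sqrt{n_a}}(x-y)\,\phi_2(y)-\frac{\partial\Phi_{k\sqrt{n_a}}(x-y)}{\partial n(y)}\,\phi_1(y)\Big)\,\rd s(y),
\end{equation}
with the integral read as a duality pairing where necessary. The standard mapping properties and jump relations (see \cite[Theorems 2.15, 2.17, and 2.18]{CGLS} and \cite[Chapter 7]{Mc}) say that $P_a^\pm:\cH\to\cH$ and $U_a:\cH\to H^1(\Omega^-)$ are bounded, and that
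\begin{equation}\label{eq:jump}
(U_a\bphi)|_{\Omega^\pm}\in\Hs_a^\pm,\qquad \Cauchy^\pm U_a\bphi=\mp P_a^\pm\bphi .
\end{equation}

Let $B$ be a ball containing $\overline{\Omega^-}$. The trace theorem, applied to a function and to its gradient, shows that
\begin{equation}\label{eq:trace}
\Cauchy:H^2(B)\to H^1(\Gamma)\times L^2(\Gamma)\subset\cH\quad\text{is bounded.}
\end{equation}
For $w\in L^2(\Omega^-)$, extended by zero, the volume potential $N_aw:=\Phi_{k\sqrt{n_a}}*w$ is radiating and satisfies $(\Delta+k^2n_a)N_aw=-w$. The map $N_a:L^2(\Omega^-)\to H^2(B)$ is bounded.

\begin{proof}[Proof of Lemma \ref{lem:wp}]
This is the usual Lippmann--Schwinger argument; cf.\ \cite[Chapter 8]{CK}. If $\bff=\mathbf 0$, then $u^-$ and $u^+$ join to form a radiating solution $u\in H^2\loc(\IR^d)$ of $(\Delta+k^2n)u=0$, with $n$ real and bounded. Green's identity gives $\operatorname{Im}\int_{\partial B}\overline u\,\partial_nu=0$, so $u=0$ outside $B$ by Rellich's lemma \cite[Chapter 2]{CK}. Unique continuation for the inequality $|\Delta u|\le C|u|$ \cite[\S17.2]{Ho} then gives $u=0$.

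For existence, let $q:=k^2(n_a-n_b)$ and consider the equation
\[
w-qN_bw=U_b\bff\quad\text{in }L^2(\Omega^-).
\]
If $w$ solves it, then $u:=U_b\bff+qN_bw$ equals $w$ in $\Omega^-$ and, by \eqref{eq:P} and \eqref{eq:jump}, solves Problem $(a,b)$. By uniqueness, $I-qN_b$ is therefore injective on $L^2(\Omega^-)$. Since $N_b$ is compact on that space, $I-qN_b$ is invertible. Finally, $S_{ab}\bff=P_b^-\bff+q\Cauchy N_bw$ is bounded on $\cH$ by \eqref{eq:trace}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:recover}}\label{sec:proof}

Let $X_a^\pm:=\cH\cap\Cauchy^\pm\Hs_a^\pm$. Problem $(a,b)$ asks for a splitting of $\bff$ into an element of $X_a^-$ and an element of $X_b^+$. When $a=b$, \eqref{eq:P} and \eqref{eq:jump} provide the splitting $\bff=P_a^-\bff+P_a^+\bff$. Lemma \ref{lem:wp} therefore says that, for all $a,b\in\{i,o\}$,
\begin{equation}\label{eq:split}
\cH=X_a^-\oplus X_b^+,\qquad S_{ab}\text{ is the projector onto $X_a^-$ along $X_b^+$},\qquad S_{aa}=P_a^-.
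\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the quadruples $(x_i^-,x_i^+,x_o^-,x_o^+)$, with $x_a^\pm\in X_a^\pm$, that satisfy
\begin{equation}\label{eq:rel1}
x_i^-+x_i^+=x_o^-+x_o^+\quad(=:\bpsi),
\end{equation}
or, equivalently,
\begin{equation}\label{eq:rel2}
x_i^--x_o^+=x_o^--x_i^+\quad(=:\bg).
\end{equation}
By \eqref{eq:split} with $a=b$, each $\bpsi\in\cH$ arises in \eqref{eq:rel1} from exactly one quadruple, namely $x_a^\pm=P_a^\pm\bpsi$. In particular $\bg=\First\bpsi$. By \eqref{eq:split} with $a\ne b$, each $\bg\in\cH$ arises in \eqref{eq:rel2} from exactly one quadruple, and this has $x_i^-=S_{io}\bg$ and $x_i^+=(S_{oi}-I)\bg$. Hence $\First$ is bijective, and
\[
\First^{-1}\bg=x_i^-+x_i^+=(S_{io}+S_{oi}-I)\bg .
\]

The reflection $2S_{oi}-I$ fixes $X_o^-$, changes the sign on $X_i^+$, and is its own inverse. It thus exchanges $\First\bpsi=x_o^--x_i^+$ and $\Second\bpsi=x_o^-+x_i^+$. So $\Second=(2S_{oi}-I)\First$ is bijective and, since $S_{oi}^2=S_{oi}$,
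\[
\Second^{-1}=(S_{io}+S_{oi}-I)(2S_{oi}-I)=I-S_{io}-S_{oi}+2S_{io}S_{oi}.
\]
Both inverses are bounded because $S_{io}$ and $S_{oi}$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recover}]
We use \eqref{eq:split} throughout. Since $S_{io}\bff\in X_i^-$ and $\bff-S_{io}\bff\in X_o^+$, we have $P_i^+S_{io}=0$ and $P_o^-S_{io}=P_o^-$. Thus $A_*S_{io}=P_o^-$. Also $S_{io}P_o^+=0$, so $S_{io}=S_{io}P_o^-$. Next, $A_*\bpsi=P_o^-\bpsi\pm P_i^+\bpsi$ is a splitting in $X_o^-\oplus X_i^+$, so $S_{oi}A_*=P_o^-$. This proves \eqref{eq:recover}. The last assertion follows from \eqref{eq:recover}, since $S_{io}$ and $P_i^-$ both have range $X_i^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:blowup}}\label{sec:blowup}

The idea is that $\First$ has a null vector at a complex resonance, and changes little between the resonance and its real part. For earlier ways of passing from resonances to real frequencies, see \cite{St} and \cite[\S6]{MoSp}. In this section $k\ge1$, and $\lesssim$ hides a constant depending only on $\Omega^-$, $n_i$, and $n_o$.

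\subsection{Weighted norms}\label{sec:norms}

Let $\N{\phi}_{H^1_k(\Gamma)}^2:=\N{\nabla_T\phi}_{L^2(\Gamma)}^2+k^2\N{\phi}_{L^2(\Gamma)}^2$, where $\nabla_T$ is the tangential gradient. The space $H_k^{1/2}(\Gamma)$ is obtained by interpolation with $L^2(\Gamma)$, and $H_k^{-1/2}(\Gamma)$ is its dual. Then $\cH_k$ is $H^{1/2}_k(\Gamma)\times H^{-1/2}_k(\Gamma)$ or $H^1_k(\Gamma)\times L^2(\Gamma)$. In this section, norms without a subscript are those with weight $1$. The ratio $\N{\bphi}_{\cH_k}/\N{\bphi}$ lies in $[k^{-1/2},k^{1/2}]$ for the first space and in $[1,k]$ for the second. Hence, for every bounded operator $T$ on $\cH$,
\begin{equation}\label{eq:norms}
\N{T}\le k\N{T}_{\cH_k\to\cH_k}.
\end{equation}

\subsection{Dependence of the Calder\'on projector on the wavenumber}

For $\bphi\in\cH$, define a distribution $J\bphi$, supported on $\Gamma$, by
\[
\langle J\bphi,v\rangle:=\langle\phi_2,\gamma_Dv\rangle_\Gamma-\langle\phi_1,\gamma_Nv\rangle_\Gamma,
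\]
with bilinear pairings. By \eqref{eq:trace}, $J:\cH\to H^{-2}(\IR^d)$ is bounded. Let $P(\kappa)\bphi:=\Cauchy^-(\Phi_\kappa*J\bphi)$, so that $P_a^-=P(k\sqrt{n_a})$ by \eqref{eq:U} and \eqref{eq:jump}. We work in the half-strip
\[
\Sigma:=\big\{\kappa:\ \operatorname{Re}\kappa\ge\min\{\sqrt{n_i},\sqrt{n_o}\},\ |\operatorname{Im}\kappa|\le\max\{\sqrt{n_i},\sqrt{n_o}\}\big\}.
\]

\begin{lemma}\label{lem:lip}
For $\kappa,\kappa'\in\Sigma$, these operators are bounded on $\cH$, and
\[
\N{P(\kappa)-P(\kappa')}\lesssim m,\qquad\text{where } m:=\max\{|\kappa|,|\kappa'|\}^4\,|\kappa-\kappa'|.
\]
In particular, taking $\kappa=k\sqrt{n_a}$ and $\kappa'=\sqrt{n_a}$ gives $\N{P_a^\pm}\lesssim k^5$.
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty_{\rm comp}(\IR^d)$ equal to $1$ for $|x|\le1+\operatorname{diam}\Gamma$. The derivative $\dot\Phi_\kappa:=\partial_\kappa\Phi_\kappa$ is $\frac{\ri}{4\pi}\ee^{\ri\kappa|x|}$ if $d=3$ and $-\frac{\ri}{4}|x|H_1^{(1)}(\kappa|x|)$ if $d=2$. For $\operatorname{Re}t>0$ and $\operatorname{Im}t$ bounded, $H_0^{(1)}(t)$ and $H_1^{(1)}(t)$ are $O(1+|t|^{-1})$, and each of their derivatives is bounded away from a neighbourhood of $t=0$. Thus, for $\kappa\in\Sigma$,
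\[
|\Phi_\kappa|+|\dot\Phi_\kappa|\lesssim|x|^{-1}\ \text{ on }\operatorname{supp}\chi,\qquad
|\partial^\alpha\dot\Phi_\kappa|\lesssim|\kappa|^3\ \text{ on }\operatorname{supp}\nabla\chi\quad(|\alpha|\le3).
\]
Differentiating $\Delta^2\Phi_\kappa=\kappa^4\Phi_\kappa+\kappa^2\delta-\Delta\delta$ in $\kappa$ removes the most singular term:
\[
\Delta^2\dot\Phi_\kappa=\kappa^4\dot\Phi_\kappa+4\kappa^3\Phi_\kappa+2\kappa\delta .
\]
So $\chi\dot\Phi_\kappa$ and $\Delta^2(\chi\dot\Phi_\kappa)$ are measures of total variation $\lesssim|\kappa|^4$, and their Fourier transforms are $\lesssim|\kappa|^4$ in modulus. Integrating along the segment from $\kappa'$ to $\kappa$, we find that $E:=\chi(\Phi_\kappa-\Phi_{\kappa'})$ satisfies $(1+|\xi|^4)|\widehat E(\xi)|\lesssim m$. Convolution with $E$ therefore maps $H^{-2}(\IR^d)$ to $H^2(\IR^d)$ with norm $\lesssim m$.

Within distance $1$ of $\Gamma$ we have $(\Phi_\kappa-\Phi_{\kappa'})*J\bphi=E*J\bphi$. Taking $\kappa'$ real shows that $P(\kappa)$ is well defined and bounded for all $\kappa\in\Sigma$, and the estimate follows from \eqref{eq:trace}.
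\end{proof}

\subsection{From resonances to lower bounds on the inverses}

A number $z$ with $\operatorname{Re}z>0$ is a \emph{resonance} of Problem $(a,b)$ if there is a non-zero $u\in H^2\loc(\IR^d)$ such that
\[
(\Delta+z^2n_a)u=0\ \text{ in }\Omega^-,\qquad(\Delta+z^2n_b)u=0\ \text{ in }\Omega^+,
\]
and $u$ is $z\sqrt{n_b}$-outgoing. Here a function is \emph{$\kappa$-outgoing} if, outside some ball, it equals $\Phi_\kappa*w$ for a compactly supported $w\in L^2(\IR^d)$.

\begin{lemma}\label{lem:res}
Let $\Omega^-$ be Lipschitz, and let $z$ be a resonance of Problem $(i,o)$ or of Problem $(o,i)$, with $k:=\operatorname{Re}z\ge1$ and $|\operatorname{Im}z|\le1$. Then, at frequency $k$,
\[
1\lesssim k^{10}\,|\operatorname{Im}z|\,\N{A_*^{-1}}_{\cH_k\to\cH_k}.
\]
\end{lemma}

\begin{proof}
Every $\kappa$-outgoing $v$ satisfies $v=-\Phi_\kappa*(\Delta+\kappa^2)v$, because this identity holds both for $\Phi_\kappa*w$ and for the compactly supported remainder $v-\Phi_\kappa*w$.

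Let $u$ be a resonant state for Problem $(a,b)$, where $\{a,b\}=\{i,o\}$, and let $\bphi:=\Cauchy u\in\cH$. Green's second identity gives
\[
(\Delta+z^2n_a)(1_{\Omega^-}u)=-J\bphi,\qquad(\Delta+z^2n_b)(1_{\Omega^+}u)=J\bphi .
\]
Applying the first paragraph to $1_{\Omega^-}u$ (with $w=0$) and to $1_{\Omega^+}u$, we obtain
\[
\Phi_{z\sqrt{n_a}}*J\bphi=1_{\Omega^-}u,\qquad\Phi_{z\sqrt{n_b}}*J\bphi=-1_{\Omega^+}u.
\]
Hence $\bphi\neq\mathbf 0$, $P(z\sqrt{n_a})\bphi=\bphi$, and $P(z\sqrt{n_b})\bphi=\mathbf 0$. Since $\First=P_i^-+P_o^--I$,
\[
\First\bphi=\sum_{c\in\{i,o\}}\big(P(k\sqrt{n_c})-P(z\sqrt{n_c})\big)\bphi,
\]
and Lemma \ref{lem:lip} gives $1\lesssim k^4|\operatorname{Im}z|\,\|\First^{-1}\|$.

To treat $\Second$, insert \eqref{eq:recover} with $A_*=\Second$, and $I=(P_o^-+P_i^+)\Second^{-1}$, into the first formula of \eqref{eq:main}. This gives
\[
\First^{-1}=\Second^{-1}P_o^--P_i^+\Second^{-1},
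\]
so $\|\First^{-1}\|\lesssim k^5\|\Second^{-1}\|$ by Lemma \ref{lem:lip}. Both bounds now follow from \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Choose $\{a,b\}=\{i,o\}$ with $n_a>n_b$, so that in Problem $(a,b)$ waves travel more slowly inside than outside. We use the main theorem of Popov and Vodev \cite{PV} (see \cite[\S1.1]{Ga} for a statement with our sign convention). It says that, if $\Omega^-$ is $C^\infty$ and convex with strictly positive curvature, then this problem has resonances $z_j$ with
\[
k_j:=\operatorname{Re}z_j\to\infty\qquad\text{and}\qquad|\operatorname{Im}z_j|=O(k_j^{-N})\ \text{ for every }N.
\]
Pass to a subsequence along which $1\le k_1<k_2<\cdots$ and $|\operatorname{Im}z_j|\le1$, and apply Lemma \ref{lem:res}.
\end{proof}

\section{Proof of Theorem \ref{thm:aug}}\label{sec:aug}

In the proof of Theorem \ref{thm:main}, the two expressions for $x_i^-$ show that $P_i^-=S_{io}\First$. Since $\Second=\First+2P_i^+$,
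\[
\bphi=S_{io}\First\bphi+P_i^+\bphi=S_{io}\Second\bphi+(I-2S_{io})P_i^+\bphi .
\]
Now $\N{S_{io}}\le s$, $1\le s$, and $\N{I-2S_{io}}\le3s$. Both bounds follow from the Cauchy--Schwarz inequality in $\IR^2$. \qed

\end{document}
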